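\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}

\newtheorem{ass}{Assumption}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\CR}{\mathtt{CR}}
\newcommand{\opt}{\mathtt{OPT}}
\newcommand{\alg}{\mathtt{ALG}}
\newcommand{\oa}{\mathtt{OA}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\ud}{\overline{D}}
\newcommand{\ld}{\underline{D}}

\title{The Online Knapsack Problem with Departures:\\ A Short Proof by Padding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the online knapsack problem with departures, each item asks for room in one
of several knapsacks during an interval of time. Sun et al.\ proved that an
exponential threshold algorithm is $O(\ln(\alpha\theta))$-competitive, where
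$\alpha$ and $\theta$ measure the spread of durations and of value densities.
We give a one-page proof of this theorem for the same algorithm under the same
assumptions. The difficulty lies in items that can pay the threshold but do not
fit. Earlier proofs either decompose the time horizon or show, in a separate
feasibility argument, that no such item ever arrives. We instead \emph{pad} each
interval by half the minimum duration. An item refused for either reason is
worth at most the final price of its padded interval, and padding at most
doubles the load of the offline optimum.
\end{abstract}

\section{Problem Statement}

The online knapsack problem asks for a valuable selection of items that fits in
a knapsack, when each item must be taken or refused before the next is seen. We
consider the version with departures and multiple knapsacks (\texttt{OKD}), as
formulated by Sun et al.~\cite{sun}.

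There are $K$ knapsacks with capacities $C_k>0$, and time consists of the slots
$[T]=\{1,\dots,T\}$. Items $n=1,\dots,N$ are presented in order. For every
knapsack $k$, item $n$ reveals a size $w_{nk}>0$, a value $v_{nk}$, and an
interval $\calt_{nk}\subseteq[T]$ of $d_{nk}$ consecutive slots. It must then be
assigned to one knapsack or declined, and the choice is final. Items may reserve
slots in advance, so the intervals need not start in the order of arrival. With
all items known, the best achievable value is
\begin{subequations}\label{p:offline}
\begin{align}
\opt=\max_{x_{nk}\in\{0,1\}}\quad
 &\sum\nolimits_{n,k}v_{nk}x_{nk}\\
\text{s.t.}\quad
 &\sum\nolimits_{n:\,t\in\calt_{nk}}w_{nk}x_{nk}\le C_k
   &&\forall k\in[K],\ t\in[T],\label{eq:capacity}\\
 &\sum\nolimits_{k}x_{nk}\le 1 &&\forall n\in[N].
\end{align}
\end{subequations}
Write $\alg$ for the value an online algorithm collects. Its competitive ratio
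$\CR$ is the supremum of $\opt/\alg$ over the instances that meet the three
assumptions of~\cite{sun}.

\begin{ass}[Value densities]\label{ass:density}
For all $n,k$, we have $1\le v_{nk}/(w_{nk}d_{nk})\le\theta_k$.
\end{ass}
\begin{ass}[Durations]\label{ass:duration}
For all $n,k$, we have $\ld_k\le d_{nk}\le\ud_k$.
\end{ass}
\begin{ass}[Sizes]\label{ass:size}
For all $n,k$, we have $w_{nk}\le\varepsilon_k\le C_k$.
\end{ass}

Put $\alpha_k=\ud_k/\ld_k$, $\alpha=\max_k\alpha_k$ and $\theta=\max_k\theta_k$.
We take $\ld_k$ to be a positive integer, since rounding it up preserves
Assumption~\ref{ass:duration} and does not increase $\alpha_k$. As usual,
$O(\ln x)$ is read as $O(1+\ln x)$ when $x$ is close to $1$.

\section{Algorithms \& Main Results}

Algorithm~\ref{alg:oa} is the algorithm of~\cite{sun}, with its admission
subroutine written inline. It records the utilization $z_{kt}$ of knapsack $k$ in
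slot $t$, and treats $\phi_k(z_{kt})$ as the price of one unit of room there.

\begin{algorithm}[ht]
\caption{The online threshold algorithm $\oa(\phi)$ of Sun et al.}
\label{alg:oa}
\begin{algorithmic}[1]
\State set $z_{kt}=0$ for all $k,t$;
\For{$n=1,\dots,N$}
  \State call $n$ \emph{admissible} to knapsack $k$ if it passes both of the
         following:
  \Statex \hspace{4em}\emph{value test:}
     $v_{nk}\ge\Phi_{nk}:=\sum_{t\in\calt_{nk}}w_{nk}\,\phi_k(z_{kt})$;
  \Statex \hspace{4em}\emph{capacity test:}
     $z_{kt}+w_{nk}\le C_k$ for all $t\in\calt_{nk}$;
  \If{$n$ is admissible to some knapsack}
    \State assign $n$ to such a knapsack $k$ with the largest $v_{nk}$;
    \State add $w_{nk}$ to $z_{kt}$ for all $t\in\calt_{nk}$;
  \Else
    \State decline $n$.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The first theorem is the main theorem of~\cite{sun} with explicit constants, and
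its proof is our contribution. The second is the matching lower bound
of~\cite{sun}, whose standard proof we include for completeness.

\begin{thm}\label{thm:upper}
Let Assumptions~\ref{ass:density}--\ref{ass:size} hold, and suppose that for
every $k\in[K]$,
\[
\gamma_k\ge 2\ln(1+\alpha_k\theta_k)+\ln2,\qquad
\varepsilon_k\le\frac{C_k\ln2}{\gamma_k},\qquad
\phi_k(z)=\exp(z\gamma_k/C_k)-1 .
\]
Then $\oa(\phi)$ has $\CR\le1+(4/\ln2)\max_k\gamma_k$. In particular, the
smallest allowed parameters satisfy $\gamma_k=O(\ln(\alpha_k\theta_k))$ and give
\[
\CR\le5+8\log_2(1+\alpha\theta)=O(\ln(\alpha\theta)).
\]
\end{thm}

\begin{thm}\label{thm:lower}
If $T\ge\max_k\ud_k$, every online algorithm for \textup{\texttt{OKD}} has
$\CR\ge\frac14\log_2(\alpha\theta)$.
\end{thm}

Items that fail the value test are handled by the exponential price argument of
Awerbuch, Azar and Plotkin~\cite{aap}; see~\cite{bn} for its primal-dual form.
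Our Lemma~\ref{lem:prices} and final summation are that argument. Proofs of the
logarithmic bound differ in how they deal with capacity. The full version
of~\cite{sun} reduces the horizon to smaller instances and analyzes these by
cases. Ekbatani et al.~\cite{efkn} obtain the optimal leading constant for unit
sizes, large capacities and no advance reservations, using another algorithm and
an inductive feasibility invariant.

The closest work, and the simplest earlier proof we know, is that of Amidu,
Elbassioni and Gabor~\cite{aeg}. They use the same prices with
$\gamma_k=2\ln(2+4\alpha_k\theta_k)$, assign by largest surplus
$v_{nk}-\Phi_{nk}$, and omit the capacity test. The longest part of their proof
shows that no slot overflows. It supposes that one does, sorts the items in that
slot into those lying mostly to its left and mostly to its right, takes the
heavier class, and returns to the arrival of the last item of this class to
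contradict its admission.

Our proof has no feasibility lemma and no decomposition of the horizon. Both
kinds of refusal satisfy one inequality in the final prices
(Lemma~\ref{lem:refused}), and for the capacity test this is a single use of
Jensen's inequality. The underlying fact that a crowded slot forces half as much
load on nearby slots is not new. It is used in~\cite{aeg}, and to our
recollection both it and our smallest $\gamma_k$ occur in the full version
of~\cite{sun}. What we add is the padding, which converts this fact directly into
a bound on $\opt$. Padding costs a factor of about two against the ratio
$4\log_2(2+4\alpha\theta)$ of~\cite{aeg}. On the other hand, it allows a smaller
$\gamma_k$, and hence larger items, for which the feasibility lemma would be
false (Remark~\ref{rem:binds}).

\section{Competitive Analysis}

\subsection{Proof of Theorem~\ref{thm:upper}}

For the two lemmas, fix a knapsack $k$ and omit its index from
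$C,\gamma,\phi,\ld,\ud$ and the item data. Let $\alg_k$ be the value the
algorithm places in it. For $t\in\mathbb Z$, let $z_t$ be the \emph{final}
utilization, which is zero outside $[T]$, and let $p_t=\phi(z_t)\ge0$ be the
final price.

\begin{lem}\label{lem:prices}
$C\sum_t p_t\le(2\gamma/\ln2)\,\alg_k$.
\end{lem}

\begin{proof}
Since $e^x-1\le x/\ln2$ on $[0,\ln2]$ and $\gamma w/C\le\ln2$, adding an item of
size $w$ to a slot with utilization $y$ changes $C\phi$ by
\[
C\phi(y+w)-C\phi(y)=Ce^{\gamma y/C}\bigl(e^{\gamma w/C}-1\bigr)
\le\frac{\gamma}{\ln2}\bigl(w\phi(y)+w\bigr).
\]
Over the $d$ slots of an admitted item, this totals at most
$(\gamma/\ln2)(\Phi+wd)\le(2\gamma/\ln2)v$, by the value test and
Assumption~\ref{ass:density}. Prices start at zero, so summing over the admitted
items proves the lemma.
\end{proof}

Let $h=\lfloor\ld/2\rfloor$. The \emph{padded interval} $\calt^+$ of an item is
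its interval $\calt$ with $h$ slots added at each end.

\begin{lem}\label{lem:refused}
An item that is not admissible to the knapsack on arrival has
$v\le w\sum_{s\in\calt^+}p_s$.
\end{lem}

\begin{proof}
Utilizations only grow, so this is immediate if the item fails the value test.
If it fails the capacity test, some $t\in\calt$ has $z_t>C-C\ln2/\gamma$. The
window $W=\{t-h,\dots,t+h\}\subseteq\calt^+$ has $2h+1\ge\ld$ slots. Every item
occupying $t$ lasts at least $\ld\ge h+1$ slots, so it occupies at least $h+1$
slots of $W$. The mean utilization on $W$ is therefore at least $z_t/2$. As
$\phi$ is convex and increasing,
\[
\sum_{s\in W}p_s\ \ge\ \ld\,\phi(z_t/2)
\ \ge\ \ld\bigl(e^{(\gamma-\ln2)/2}-1\bigr)
\ \ge\ \ld\,\alpha_k\theta_k\ =\ \ud\,\theta_k\ \ge\ v/w.\qedhere
\]
\end{proof}

Now fix an optimal solution of~\eqref{p:offline}. If it puts item $n$ in a
knapsack $k$ to which $n$ was admissible, then the algorithm earns at least
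$v_{nk}$ from $n$. All such items together contribute at most $\alg$ to $\opt$.

Let $R_k$ be the set of remaining items that the optimum puts in knapsack $k$.
Since $|\calt|\ge2h$, we have $\calt^+=(\calt-h)\cup(\calt+h)$. Thus an item with
$s\in\calt^+$ occupies slot $s+h$ or slot $s-h$, and by~\eqref{eq:capacity} the
items of $R_k$ with this property have total size at most $2C$. The two lemmas,
applied to knapsack $k$, give
\begin{equation}\label{eq:sum}
\sum_{n\in R_k}v_{nk}
\ \le\ \sum_s p_s\sum_{n\in R_k:\,s\in\calt_{nk}^+}w_{nk}
\ \le\ 2C\sum_s p_s
\ \le\ \frac{4\gamma_k}{\ln2}\,\alg_k .
\end{equation}
Summing over $k$ yields $\opt\le\bigl(1+(4/\ln2)\max_k\gamma_k\bigr)\alg$.
\qed

\begin{rem}[The capacity test can be decisive]\label{rem:binds}
Take $K=1$, $C=3$, $\ld=\ud=8$, $\theta=1$, $\gamma=3\ln2$ and $\varepsilon=1$.
Theorem~\ref{thm:upper} applies, with $\phi(z)=2^z-1$. Two items of size $1$ on
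$\{1,\dots,8\}$ are admitted, and then so is one of size $1/2$ on
$\{8,\dots,15\}$. A fourth item of size $1$ on $\{8,\dots,15\}$ has
$\Phi=11\sqrt2-8<8=v$, yet it would overflow slot $8$. So for these parameters
the prices alone do not ensure feasibility.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:lower}}

We use batches of increasing value, as in the classical lower bound for online
knapsack~\cite{zcl}. Let $\mu=\max\{\alpha,\theta\}$ and
$m=\lfloor\log_2\mu\rfloor$, and choose $k$ with $\mu\in\{\alpha_k,\theta_k\}$.
Present batches $j=0,\dots,m$ in order. In knapsack $k$, each batch consists of
identical items of size at most $\varepsilon_k$ and total size $C_k$, all starting
in slot $1$. If $\mu=\alpha_k$, batch $j$ has duration $2^j\ld_k$ and density $1$.
Otherwise it has duration $\ld_k$ and density $2^j$. Either way it is worth
$2^jV$, where $V=C_k\ld_k$. Given $\delta>0$, make the sizes in the other knapsacks
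so small that all values there add up to at most $\delta V$.

Suppose that a $c$-competitive algorithm puts a fraction $y_j$ of batch $j$ in
knapsack $k$ (in expectation, if it is randomized). The capacity of slot $1$
forces $\sum_jy_j\le1$. The input could end after batch $j$, in which case
$\opt\ge2^jV$. Hence
\[
\frac1c\le\delta+\sum_{i\le j}2^{i-j}y_i\qquad(j=0,\dots,m).
\]
Adding these inequalities gives $(m+1)/c\le(m+1)\delta+2$. Letting $\delta\to0$,
we obtain $c\ge(m+1)/2\ge\frac12\log_2\mu\ge\frac14\log_2(\alpha\theta)$.
\qed

\end{document}
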